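\documentclass[reqno,twoside,final]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fl}{\mathcal{B}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{examples}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{question}{Question}

\begin{document}

\title[Strongly dense free subgroups]{Strongly dense free subgroups of linear groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Zariski dense subgroup of a semisimple algebraic group $G$. Breuillard, Green, Guralnick and Tao asked whether $\Gamma$ contains a nonabelian free group all of whose nonabelian subgroups are again Zariski dense. For $G$ simple and of positive characteristic, we prove that it does whenever some element of $\Gamma$ has no root value of absolute value one. The same holds for semisimple $G$, under a condition on the factors of rank one. This answers the question for all finitely generated Zariski dense subgroups of $\SL_3$ in positive characteristic, and for the $S$-arithmetic groups over function fields that are quasi-split at some place of $S$, such as $\SL_n(\F_p[X])$. The general case remains open.
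\end{abstract}

\maketitle

\section{Introduction}
Free subgroups are among the basic tools in the study of linear groups. Tits \cite{T} proved that a finitely generated linear group is either virtually solvable or contains a nonabelian free group. Topological and uniform versions of his theorem were obtained by Breuillard and Gelander \cite{BG} and by Breuillard \cite{Br}.

A related line of work starts from Borel's theorem \cite{B1} that nontrivial word maps on a semisimple group $G$ are dominant. Breuillard, Green, Guralnick and Tao \cite{BGGT1} called a nonabelian free subgroup of $G$ {\it strongly dense} if each of its nonabelian subgroups is Zariski dense. They proved that such subgroups exist over every uncountable algebraically closed field, and applied this to expansion in finite simple groups of Lie type \cite{BGGT2}. (One remaining case is treated in \cite[Appendix D]{BGGT2}.)

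Breuillard, Guralnick and Larsen \cite{BGL} showed that transcendence degree one suffices in characteristic zero, and that transcendence degree two suffices in positive characteristic. Long, Reid and Wolff \cite{LRW} established the analogous property for generic Hitchin representations of surface groups.

In all these results one may choose the generators generically. This matters, because each noncommuting pair of words imposes its own condition on them. It is harder to meet these infinitely many conditions inside a countable group given in advance, and the following strengthening of the Tits alternative was proposed in \cite{BGGT1}.

\begin{question}[Breuillard, Green, Guralnick, Tao]\label{Q}
Does every Zariski dense subgroup $\Gamma$ of a semisimple algebraic group contain a strongly dense free subgroup?
\end{question}

\begin{examples}
In $\SL_2$ every proper connected subgroup is solvable, so Question~\ref{Q} reduces to the theorem of Tits. In characteristic $p$ some hypothesis such as finite generation is needed, since $G(\overline{\F}_p)$ is Zariski dense and locally finite.
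\end{examples}

We study Question~\ref{Q} over an algebraically closed field $K$ of characteristic $p>0$. Given an absolute value on $K$, call an element of $G(K)$ {\it loxodromic} if it is conjugate to an element $t$ of a maximal torus with $|\alpha(t)|\ne1$ for every root $\alpha$. In $\SL_n$ this says that no ratio of two eigenvalues has absolute value one. If $\alpha$ and $\beta$ are roots of two different simple factors of rank one, we will also require
\begin{equation}\label{rankone}
\frac{\log|\alpha(t)|}{\log|\beta(t)|}\notin\{\pm p^k:\ k\in\Z\}.
\end{equation}
This requirement is empty when $G$ has at most one such factor, and in particular when $G$ is simple.

\begin{theorem}\label{main}
Let $G$ be a connected semisimple group over $K$, and let $\gamma\in G(K)$ be loxodromic and satisfy \eqref{rankone}. There is a nonempty Zariski open subset of $G$ such that, for each $g$ in it and all sufficiently large $N$, the elements $\gamma^N$ and $g\gamma^Ng^{-1}$ freely generate a strongly dense subgroup. Consequently, every Zariski dense subgroup containing $\gamma$ contains a strongly dense free subgroup.
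\end{theorem}

There is no restriction on $p$ or on the transcendence degree of the matrix entries. For the following two families a loxodromic element always exists.

\begin{theorem}\label{sl3}
Every finitely generated Zariski dense subgroup of $\SL_3(K)$ contains a strongly dense free subgroup.
\end{theorem}

\begin{theorem}\label{arith}
Let $G$ be a connected absolutely almost simple group over a global function field $F$, and let $S$ be a finite set of places. Suppose that $G$ is quasi-split over $F_v$ for some $v\in S$. Then every $S$-arithmetic subgroup of $G(F)$ contains a strongly dense free subgroup.
\end{theorem}

For instance, Theorem~\ref{arith} applies to $G(\F_p[X])$ for every simple Chevalley group $G$. These results do not settle Question~\ref{Q} in full, since some Zariski dense groups have no loxodromic element; see Remark~\ref{open}.

Our method replaces the infinitely many conditions on words by finitely many conditions on triples of flags. After conjugation, any nonabelian subgroup of a free group has three limit points that begin with different letters. In a suitable ping-pong group, the corresponding flags lie close to three of the four attracting flags of the generators and their inverses. We show that a proper algebraic subgroup forces such a triple to satisfy a polynomial equation. Frobenius twists give rise to infinitely many equations (Example~\ref{frob}), but the sizes of the eigenvalue ratios exclude all but finitely many of them.

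The ping-pong estimates are of the type used by Tits \cite{T} and Benoist \cite{Be}. For $\SL_3$, the relevant invariant of three flags is essentially the triple ratio, cf.~\cite{FG}. A criterion for density in terms of pairs of elements, rather than flags, is given in \cite[Lemma 6.8]{Br}. We need no classification of maximal subgroups, only the following result.

\begin{theorem*}[Borel and Tits \cite{BT}]
A closed connected subgroup of $G$ which is not reductive is contained in a proper parabolic subgroup.
\end{theorem*}

\section{Definitions and preliminary facts}\label{defs}
Zariski density is not affected by extending the field, so we assume that $K$ is complete as well as algebraically closed. Its absolute value is ultrametric. We identify algebraic groups with their groups of $K$-points, and refer to \cite{B2} for their structure theory.

Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$ of $G$, with positive roots $\Phi^+$ and simple roots $\Pi$. Let $n_0$ represent the longest element of the Weyl group. Choose Chevalley parametrizations $x_\alpha$ of the root groups, and an ordering of $\Phi^+$. Every $u\in U$ is uniquely an ordered product
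$$u=\prod_{\alpha\in\Phi^+}x_\alpha(c_\alpha(u)),\qquad\text{and}\qquad c_\alpha(tut^{-1})=\alpha(t)c_\alpha(u)\quad(t\in T).$$
Coordinates on $U^-$ are defined in the same way. We use three standard facts.

\begin{enumerate}
\item A closed subgroup of $U$ normalized by $T$ is the product, in any order, of the root groups it contains \cite[14.4]{B2}.
\item The simple root groups generate $U$. (Their product along a reduced expression of the longest element has dense image in $G/B^-$, hence is dense in $U$.) This holds in any connected reductive group.
\item For $\alpha\in\Pi$, the map $c_\alpha$ is a homomorphism to the additive group. The common kernel $U'$ of these maps is the product of the nonsimple positive root groups.
\end{enumerate}

Suppose that $\alpha,\beta\in\Pi$ are adjacent in the Dynkin diagram, and that $\alpha$ precedes $\beta$. The positive root groups other than those of $\alpha,\beta,\alpha+\beta$ generate a normal subgroup of $U$. By the commutator formula, the quotient has coordinates $(c_\alpha,c_\beta,c_{\alpha+\beta})$ and multiplication
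\begin{equation}\label{heis}
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+\varepsilon_{\alpha\beta}\,yx').
\end{equation}
Here $\varepsilon_{\alpha\beta}=\pm1$, because $\alpha-\beta$ is not a root.

A {\it flag} is a point of the variety $\Fl$ of Borel subgroups. We write $g\cdot x$ for the action of $G$ on $\Fl$. A loxodromic element can be written $w=gtg^{-1}$, for a unique $t\in T$ such that $|\alpha(t)|>1$ for all $\alpha\in\Phi^+$. Put
$$\ell_\alpha(w)=\log|\alpha(t)|,\qquad w^+=g\cdot B,\qquad w^-=g\cdot B^-=(w^{-1})^+.$$
The flags opposite to $w^-$ are the flags $gv\cdot B$ with $v\in U^-$. The coordinates of $v$ identify this set with an affine space, which we call a {\it chart of $w$} and equip with the maximum norm. Its origin is $w^+$, and $w$ acts on it diagonally, with eigenvalues $\alpha(t)^{-1}$ for $\alpha\in\Phi^+$.

\begin{lemma}\label{lox}
Suppose that $w\in G$ fixes a flag $x$, and that all eigenvalues of $w$ on the tangent space at $x$ have absolute value less than one. Then $w$ is loxodromic, $w^+=x$, and these absolute values are $e^{-\ell_\alpha(w)}$ for $\alpha\in\Phi^+$.
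\end{lemma}
\begin{proof}
After conjugation, $x=B$ and the semisimple part $t$ of $w$ lies in $T$. The eigenvalues in question are the $\alpha(t)^{-1}$. The unipotent part of $w$ lies in $U$ and commutes with $t$. It is trivial, since $\alpha(t)\ne1$ for all $\alpha$.
\end{proof}

Now let $H$ be a closed connected subgroup of $G$ containing an element $t\in T$ with $|\alpha(t)|>1$ for all $\alpha\in\Phi^+$. Choose a maximal torus $T_H$ of $H$ containing $t$. Since $T$ is the connected centralizer of $t$, we have $T_H\subseteq T$. The linear form $\chi\mapsto\log|\chi(t)|$ on the characters of $T_H$ is positive on the restrictions of the positive roots. Approximating it by a rational form, we obtain a cocharacter $\mu$ of $T_H$ with
$$\langle\alpha,\mu\rangle>0\qquad\text{for all }\alpha\in\Phi^+.$$
Thus $U$ consists of the elements $g$ for which $\mu(s)g\mu(s)^{-1}$ tends to $1$ as $s\to0$. Write $U_H=U\cap H$ and $U_H^-=U^-\cap H$. These groups are connected, and $U_H(T\cap H)U_H^-$ is open in $H$; see \cite[Proposition 2.1.8]{CGP}.

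\begin{lemma}\label{factor}
Let $H$ be as above and $h\in H$. If $h\cdot B^-=u\cdot B^-$ with $u\in U$, then $u\in H$. If $h\cdot B=v\cdot B$ with $v\in U^-$, then $v\in H$.
\end{lemma}
\begin{proof}
Orbit maps are open, so $U_H\cdot B^-$ is open in the orbit $H\cdot B^-$. The map
$$s\mapsto\mu(s)h\cdot B^-=\mu(s)u\mu(s)^{-1}\cdot B^-$$
extends to a morphism from the affine line to this orbit, sending $0$ to $B^-$. Hence it takes a value in $U_H\cdot B^-$ at some $s\neq0$. As $U\cap B^-=1$, we get $\mu(s)u\mu(s)^{-1}\in H$, and so $u\in H$. The second assertion follows in the same way, using $\mu^{-1}$.
\end{proof}

\section{Strongly dense subgroups}

\subsection{A criterion for density}
We begin by describing the exceptional unipotent elements. Fix a real number $Q\ge1$.

\begin{definition}
An element $t\in T$ is {\it $Q$-balanced} if it satisfies \eqref{rankone} and
$$1<|\alpha(t)|\le|\beta(t)|^Q\qquad\text{for all }\alpha,\beta\in\Pi.$$
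\end{definition}

Take a partition of $\Pi$ into blocks, and for each $\alpha\in\Pi$ a power $q_\alpha$ of $p$ with $1\le q_\alpha\le Q$. To each block $I$ attach the curve
$$\Big\{\prod_{\alpha\in I}x_\alpha(s^{q_\alpha}):\ s\in K\Big\}.$$
The closed subgroup of $U$ generated by these curves will be called a {\it standard subgroup}. For fixed $Q$ there are only finitely many of them.

\begin{definition}\label{Z}
Let $Z\subset U$ be the union of the following closed sets.
\begin{enumerate}
\item The hypersurfaces $c_\alpha=0$, for $\alpha\in\Phi^+$.
\item The hypersurfaces $2c_{\alpha+\beta}=\varepsilon_{\alpha\beta}c_\alpha c_\beta$, for $\alpha,\beta$ as in \eqref{heis}.
\item The closures of $\bigcup_{\tau\in T}\tau V\tau^{-1}$, for those standard subgroups $V$ for which this union is not dense in $U$.
\end{enumerate}
Put $Z^-=n_0Zn_0^{-1}\subset U^-$.
\end{definition}

Since $U$ is irreducible, $Z$ is a proper closed subset. It is stable under conjugation by $T$, and depends only on $G$, $Q$ and our fixed choices. For the rest of this subsection we make the following assumption.

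\medskip
\noindent $(*)$\quad {\it $H$ is a closed connected subgroup of $G$ which contains a $Q$-balanced element $t$, an element $u\in U\setminus Z$, and an element $v\in U^-\setminus Z^-$.}
\medskip

The assumption is symmetric in $U$ and $U^-$: conjugating by $n_0$ and inverting $t$ exchanges their roles.

\begin{lemma}\label{red}
The group $H$ is reductive.
\end{lemma}
\begin{proof}
Let $P$ be a parabolic subgroup containing $H$. Then $t$ lies in a maximal torus of $P$, which must be $T$. Thus $P\cap U$ is a product of root groups. It contains $u$, all of whose coordinates are nonzero, so $U\subseteq P$. Likewise $U^-\subseteq P$, and $P=G$. Now apply the theorem of Borel and Tits.
\end{proof}

Every root of $H$ with respect to $T_H$ is the restriction of a root of $G$, so none is orthogonal to $\mu$. Hence $T_HU_H$ is a Borel subgroup of $H$. Let $\Pi_H$ be the corresponding set of simple roots, and let $y_a$ parametrize the root group of a positive root $a$ of $H$. For $\delta\in\Phi^+$, equivariance under $T_H$ shows that the polynomial $c_\delta(y_a(s))$ is either zero, or
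\begin{equation}\label{mono}
c_\delta(y_a(s))=As^k\quad\text{with }A\ne0,\ k\ge1\text{ and }\delta|_{T_H}=ka.
\end{equation}

\begin{lemma}\label{fold}
There are a map $\pi:\Pi\to\Pi_H$ and powers $q_\alpha\geq1$ of $p$ such that $\alpha|_{T_H}=q_\alpha\pi(\alpha)$ for all $\alpha\in\Pi$. Adjacent roots have different images under $\pi$. Moreover, $U_H$ is conjugate under $T$ to a standard subgroup.
\end{lemma}
\begin{proof}
Let $\alpha\in\Pi$. The homomorphism $c_\alpha$ is nonzero on $U_H$, since $c_\alpha(u)\ne0$. So it is nonzero on the root group of some $a\in\Pi_H$. The monomial in \eqref{mono} is then additive, and we have
$$c_\alpha(y_a(s))=A_\alpha s^{q_\alpha},\qquad \alpha|_{T_H}=q_\alpha a,$$
where $A_\alpha\neq 0$ and $q_\alpha$ is a power of $p$. The second equality determines $a$, and we set $\pi(\alpha)=a$.

Suppose that $\alpha,\beta$ are as in \eqref{heis} and $\pi(\alpha)=\pi(\beta)=a$. Write $q=q_\alpha$ and $q'=q_\beta$. By \eqref{mono}, the other simple root groups of $H$ have trivial image in the quotient \eqref{heis}, while $y_a(s)$ has image $(A_\alpha s^q,A_\beta s^{q'},Cs^{q+q'})$ for some $C\in K$. The relation $y_a(s)y_a(s')=y_a(s+s')$ gives
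$$C\big(s^q(s')^{q'}+s^{q'}(s')^q\big)=\varepsilon_{\alpha\beta}A_\alpha A_\beta\,s^{q'}(s')^q.$$
Therefore $q=q'$ and $2C=\varepsilon_{\alpha\beta}A_\alpha A_\beta$. It follows that all of $U_H$ lies on the hypersurface in Definition~\ref{Z}(ii), contrary to $u\notin Z$.

Next let $a\in\Pi_H$, and suppose that $c_\delta\circ y_a\ne0$. Then $\delta|_{T_H}$ is a multiple of $a$. As $\Pi_H$ is linearly independent, the support of $\delta$ lies in $\pi^{-1}(a)$. The support of a root is connected, so $\delta$ is simple. Hence
$$y_a(s)=\prod_{\pi(\alpha)=a}x_\alpha(A_\alpha s^{q_\alpha}).$$
Conjugation by one element of $T$ makes all the $A_\alpha$ equal to $1$. Since $K$ is perfect, we may divide the exponents in each product by the least of them without changing the curve. Finally, if $\pi(\alpha)=\pi(\beta)$, then evaluation at $t\in T_H$ yields
\begin{equation}\label{ratio}
\frac{q_\alpha}{q_\beta}=\frac{\log|\alpha(t)|}{\log|\beta(t)|}\le Q.
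\end{equation}
So the new exponents are at most $Q$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{nonsimple}
The group $H$ contains the root groups of $\delta$ and $-\delta$ for every $\delta\in\Phi^+\setminus\Pi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{fold} and Definition~\ref{Z}(iii), the conjugation map $T\times U_H\to U$ is dominant; otherwise $u$ would lie in $Z$. Its nonempty fibers have dimension at least $\dim T_H$, because $T_H$ normalizes $U_H$. Hence
$$\dim U'=\dim U-\dim T\le\dim U_H-\dim T_H\le\dim U_H-|\Pi_H|.$$
The right side is the dimension of the product $U'_H$ of the nonsimple positive root groups of $H$. Each $\alpha\in\Pi$ restricts to a multiple of a simple root of $H$, so $c_\alpha$ vanishes on $U'_H$ by \eqref{mono}. Thus $U'_H\subseteq U'$, and the two groups are equal. The assertion for $-\delta$ follows by symmetry.
\end{proof}

\begin{prop}\label{dense}
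Under the assumption $(*)$, we have $H=G$.
\end{prop}
\begin{proof}
We claim that $\pi$ is injective. Suppose $\pi(\alpha)=\pi(\beta)$ with $\alpha\ne\beta$. By \eqref{ratio} and \eqref{rankone}, these roots do not both belong to factors of rank one. Say $\alpha$ lies in an irreducible component $\Psi$ of rank at least two.

The character $\chi=q_\beta\alpha-q_\alpha\beta$ is trivial on $T_H$. By Lemma~\ref{nonsimple}, the coroot of each $\delta\in\Phi^+\setminus\Pi$ has image in the identity component of $T\cap H$, which is $T_H$. So $\chi$ is orthogonal to all nonsimple positive roots, although its component in the span of $\Psi$ is nonzero.

The nonsimple positive roots of $\Psi$ span the same space as $\Psi$, unless $\Psi$ has type $A_2$. This is clear for $B_2$ and $G_2$. In rank at least three, take a path $\alpha_1,\alpha_2,\alpha_3$ in the diagram. The roots $\alpha_1+\alpha_2$, $\alpha_2+\alpha_3$ and $\alpha_1+\alpha_2+\alpha_3$ span $\alpha_1,\alpha_2,\alpha_3$, and the other simple roots are reached through sums of adjacent ones.

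Thus $\Psi$ has type $A_2$. Orthogonality of $\chi$ to the highest root of $\Psi$ forces $\beta\in\Psi$. But then $\alpha$ and $\beta$ are adjacent, contrary to Lemma~\ref{fold}. This proves the claim.

It follows that $\dim T_H\ge|\Pi|$, so $T\subseteq H$. Hence $U_H$ is a product of root groups of $G$, and it equals $U$ because no coordinate of $u$ vanishes. Similarly $U^-\subseteq H$.
\end{proof}

The next example shows why the bound $Q$ is needed.

\begin{examples}\label{frob}
Let $G=\SL_3\times\SL_3$, and let $H_k$ be the graph of the $k$-th power of the Frobenius map. On the unipotent group of each factor, consider the $T$-invariant function $c_{\alpha+\beta}/(c_\alpha c_\beta)$, and call these functions $j_1$ and $j_2$. Away from the coordinate hyperplanes, the $T$-conjugates of $U\cap H_k$ fill out the hypersurface $j_2=j_1^{p^k}$. The union of these hypersurfaces over all $k$ is Zariski dense. However, $H_k$ contains a $Q$-balanced element only if $p^k\le Q$.
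\end{examples}

\subsection{Triples of flags and ping-pong}
Define
$$\Omega=\{(g\cdot B,\ g\cdot B^-,\ gu\cdot B^-):\ g\in G,\ u\in U\setminus Z\}\subset\Fl^3.$$
The pairs of opposite flags form an open orbit $G/T$ in $\Fl^2$, and the map $(g,x)\mapsto(gT,g\cdot x)$ from $G\times\Fl$ to $G/T\times\Fl$ is open. Hence $\Omega$ is a nonempty Zariski open set, invariant under $G$.

\begin{lemma}\label{triple}
Let $H$ be a closed connected subgroup of $G$, and let $w,h\in H$, where $w$ is conjugate to a $Q$-balanced element. If both $(w^+,w^-,h\cdot w^-)$ and $(w^-,w^+,h\cdot w^+)$ belong to $\Omega$, then $H=G$.
\end{lemma}
\begin{proof}
We may assume that $w$ is $Q$-balanced, so that $w^+=B$ and $w^-=B^-$. The stabilizer of this pair is $T$, which preserves $Z$. So the first condition says that $h\cdot B^-=u\cdot B^-$ with $u\in U\setminus Z$. Translating by $n_0$, we see that the second says $h\cdot B=v\cdot B$ with $v\in U^-\setminus Z^-$. By Lemma~\ref{factor} we have $u,v\in H$, and Proposition~\ref{dense} applies.
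\end{proof}

Now let $\gamma$ be as in Theorem~\ref{main}. For each simple factor $G_i$, let $m_i$ and $M_i$ be the least and the greatest value of $\ell_\alpha(\gamma)$ on the positive roots of $G_i$. These numbers are the same for $\gamma^{-1}$. Put
$$Q=\frac{2\max_iM_i}{\min_im_i},$$
and take $\Omega$ for this value of $Q$.

Consider the elements $g\in G$ such that all $24$ ordered triples formed from
$$\gamma^+,\qquad\gamma^-,\qquad g\cdot\gamma^+,\qquad g\cdot\gamma^-$$
belong to $\Omega$. After translation by $g^{-1}$ if necessary, each triple consists, in some order, of $\gamma^+$, $\gamma^-$, and a flag which runs over all of $\Fl$ as $g$ varies. Since $\Omega$ is open, dense and invariant, each triple imposes a nonempty open condition on $g$. As $G$ is irreducible, these conditions define a nonempty open set. This is the set in Theorem~\ref{main}, and we fix $g$ in it.

Let $\Lambda$ be the abstract free group on $a,b$. We call $a^{\pm1},b^{\pm1}$ its {\it letters}, and put $\gamma_{a^{\pm1}}=\gamma^{\pm1}$ and $\gamma_{b^{\pm1}}=g\gamma^{\pm1}g^{-1}$. For $N\ge1$, define $\rho:\Lambda\to G$ by $\rho(s)=\gamma_s^N$ for each letter $s$.

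\begin{lemma}\label{ping}
There are subsets $D_s\subset\Fl$, one for each letter, with the following properties for all sufficiently large $N$.
\begin{enumerate}
\item If $s,s',s''$ are distinct, then $D_s\times D_{s'}\times D_{s''}\subseteq\Omega$.
\item If $s'\ne s^{-1}$, then $\rho(s)\cdot D_{s'}\subseteq D_s$.
\item If $w$ is a nonempty cyclically reduced word with first letter $s$, then $\rho(w)$ is conjugate to a $Q$-balanced element, and $\rho(w)^+\in D_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D_s$ be the closed ball of radius $\epsilon<1$ about the origin of a chart of $\gamma_s$. Zariski open sets are open for the absolute value, so (i) holds when $\epsilon$ is small.

If $s'\ne s^{-1}$, then $\gamma_{s'}^+$ is opposite to $\gamma_s^-$. The transition from the chart of $\gamma_{s'}$ to that of $\gamma_s$ is therefore a rational map, regular at the origin. After shrinking $\epsilon$, all these transition maps are defined on the respective balls, bounded by some $C\ge1$, and $C$-Lipschitz. The flag variety, the charts, the balls and the transition maps all decompose as products over the simple factors. Fix a norm on each $\Lie G_i$, and enlarge $C$ so that $\Ad\rho(s)$ has norm at most $Ce^{NM_i}$ on $\Lie G_i$, for all $N$ and $s$.

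Assume $Ce^{-Nm_i}\le\epsilon$ for all $i$. Then (ii) holds, and the $i$-th component of $\rho(s):D_{s'}\to D_s$ has Lipschitz constant at most $Ce^{-Nm_i}<1$.

Let $w$ be as in (iii), of length $L$. Its last letter is not $s^{-1}$. Hence $\rho(w)$ maps $D_s$ to itself, with Lipschitz constant at most $(Ce^{-Nm_i})^L$ in the $i$-th component. By completeness it has a fixed point in $D_s$, and the same bounds hold for its derivative there. Lemma~\ref{lox} shows that $\rho(w)$ is loxodromic and $\rho(w)^+\in D_s$. For a positive root $\alpha$ of $G_i$ we obtain
\begin{equation}\label{bounds}
m_i-\frac{\log C}{N}\ \le\ \frac{\ell_\alpha(\rho(w))}{NL}\ \le\ M_i+\frac{\log C}{N}.
\end{equation}
The lower bound comes from the derivative, and the upper bound from the norm of $\Ad\rho(w)$ on $\Lie G_i$.

The outer terms of \eqref{bounds} do not depend on $w$. So for large $N$, all ratios of the numbers $\ell_\alpha(\rho(w))$ are at most $Q$. For a factor of rank one we have $m_i=M_i$. Since $\{p^k:k\in\Z\}$ is closed in the positive reals, \eqref{bounds} also shows that \eqref{rankone} passes from $\gamma$ to every $\rho(w)$ when $N$ is large. This proves (iii).
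\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Take $N$ as in Lemma~\ref{ping}. Every nontrivial element of $\Lambda$ is conjugate to a cyclically reduced word, so $\rho$ is injective by (iii).

Let $\Delta$ be a nonabelian subgroup of $\Lambda$, and let $H$ be the identity component of the Zariski closure of $\rho(\Delta)$. The subgroup $\Delta\cap\rho^{-1}(H)$ has finite index in the free group $\Delta$, so it contains noncommuting elements $w$ and $z$. Their ends $w^{\pm\infty}$ and $z^{\pm\infty}$ in the Cayley tree of $\Lambda$ are four distinct infinite reduced words.

Conjugate $\Delta$ in $\Lambda$ so that the center of the tripod with ends $w^{\infty},w^{-\infty},z^{\infty}$ is the identity vertex. These three ends now begin with distinct letters $s,s',s''$. In particular $w$ is cyclically reduced. By Lemma~\ref{ping}(iii), the element $\rho(w)$ is conjugate to a $Q$-balanced element, and
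$$\rho(w)^+\in D_s,\qquad\rho(w)^-\in D_{s'}.$$

The ends $z^kw^{\pm\infty}$ tend to $z^\infty$ as $k\to\infty$. Choose $k$ so that both begin with $s''$, and put $h=\rho(z^k)\in H$. For large $j$, the reduced form of $z^kw^j$ begins with $s''$ and ends with the last letter of $w$, which is not $s^{-1}$. Applying Lemma~\ref{ping}(ii) letter by letter, we get
$$h\cdot\rho(w)^+=\rho(z^kw^j)\cdot\rho(w)^+\in D_{s''}.$$
The same argument with $w^{-1}$ gives $h\cdot\rho(w)^-\in D_{s''}$. By Lemma~\ref{ping}(i) and Lemma~\ref{triple}, $H=G$. Thus $\rho(\Lambda)$ is strongly dense.

If $\Gamma$ is Zariski dense and contains $\gamma$, then $g$ can be chosen in $\Gamma$, and $\rho(\Lambda)\subseteq\Gamma$.
\hfill$\square$

\subsection{The case $\SL_3$}
We use the following fact from \cite[Lemma 4.1]{T}. If $\lambda$ is a nonzero element of a finitely generated field and is not a root of unity, then that field embeds in a local field in which $|\lambda|\ne1$.

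\begin{lemma}\label{lox3}
Let $\Gamma$ be a finitely generated Zariski dense subgroup of $\SL_3(K)$. The field generated by its matrix entries embeds in a local field over which $\Gamma$ has a loxodromic element.
\end{lemma}
\begin{proof}
By Schur's theorem, a finitely generated linear torsion group is finite. So $\Gamma$ has an element $\gamma$ of infinite order. Replacing $\gamma$ by a $p$-power, we may assume that it is diagonalizable. One of its eigenvalues $\lambda_1,\lambda_2,\lambda_3$ is not a root of unity. Adjoin them to the field of entries, and embed the result in a local field so that their absolute values are not all $1$. As their product is $1$, these absolute values are not all equal. If they are distinct, we are done. Otherwise, inverting $\gamma$ if necessary, we have $|\lambda_1|>|\lambda_2|=|\lambda_3|$.

The group of units of the valuation ring is compact, so $(\lambda_3/\lambda_2)^n\to1$ along some sequence $n\to\infty$. Let $E$ be the eigenprojection of $\gamma$ for $\lambda_1$. Along this sequence,
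$$\lambda_1^{-n}\gamma^n\to E,\qquad\lambda_2^n\gamma^{-n}\to I-E.$$
By Zariski density there is $g\in\Gamma$ with $c=1-\tr(EgEg^{-1})\ne0$. Put $w=\gamma^ng\gamma^{-n}g^{-1}$. Both $(\lambda_2/\lambda_1)^n\tr w$ and $(\lambda_2/\lambda_1)^n\tr w^{-1}$ tend to $c$. So for suitable $n$ we have $|\tr w|=|\tr w^{-1}|=R>1$. The Newton polygon of the characteristic polynomial
$$X^3-(\tr w)X^2+(\tr w^{-1})X-1$$
shows that the eigenvalues of $w$ have absolute values $R$, $1$ and $R^{-1}$.
\end{proof}

Zariski density of a subgroup of $\Gamma$ depends only on the field of entries. Theorem~\ref{sl3} therefore follows from Lemma~\ref{lox3} and Theorem~\ref{main}.

\subsection{Arithmetic groups}
Let $G$, $S$ and $v$ be as in Theorem~\ref{arith}, and let $\Gamma$ be an $S$-arithmetic subgroup. The group $G_S=\prod_{v'\in S}G(F_{v'})$ is noncompact, $\Gamma$ is a lattice in $G_S$, and $\Gamma$ is Zariski dense in $G$; see \cite[Chapter I, \S3.2]{M}. Take $K$ to be the completion of an algebraic closure of $F_v$. The recurrence argument below goes back to Selberg and Mostow, cf.~\cite{Mo}.

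\begin{lemma}\label{loxS}
The group $\Gamma$ contains a loxodromic element of $G(K)$.
\end{lemma}
\begin{proof}
Choose $T$ and $B$ defined over $F_v$. The sum of the positive coroots is then defined over $F_v$, and its value $t$ at the inverse of a uniformizer is loxodromic.

Let $D$ be a small closed ball about the origin of a chart of $t$. The action map $G\times\Fl\to\Fl$ is Lipschitz near $(1,t^+)$. Hence there are a neighborhood $W$ of $1$ in $G(K)$ and a constant $C$ such that each element of $W$ maps $D$ into $D$ with Lipschitz constant at most $C$. For large $n$, every element of $Wt^n$ is a contraction of $D$, and is loxodromic by Lemma~\ref{lox}.

Choose a compact open subgroup $J$ of $G_S$ whose projection to $G(F_v)$ lies in $W$. View $t$ as an element of $G_S$ with all other components trivial. As $G_S/\Gamma$ has finite invariant measure, Poincar\'e recurrence gives arbitrarily large $n$ with $t^nJ\Gamma\cap J\Gamma\ne\emptyset$. For such $n$, the group $\Gamma$ meets $Jt^nJ$. Any element of this intersection is conjugate in $G(F_v)$ to an element of $Wt^n$.
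\end{proof}

\begin{rem}\label{open}
Lemma~\ref{loxS} needs the quasi-split hypothesis. The eigenvalues of elements of $\Gamma$ are units outside $S$, so an absolute value for which some $\gamma\in\Gamma$ is loxodromic must lie over a place $v\in S$. The connected centralizer of $\gamma$ is then a maximal torus over $F_v$. The roots with $|\alpha(\gamma)|>1$ form a Galois-stable positive system, so $G$ is quasi-split over $F_v$.

Thus our method says nothing about the $\{v\}$-arithmetic subgroups of $\SL_2(D)$, where $D$ is a noncommutative central division algebra over $F$ that remains a division algebra over $F_v$. For these groups we leave Question~\ref{Q} open.
\end{rem}

Lemma~\ref{loxS} and Theorem~\ref{main} together prove Theorem~\ref{arith}.

\end{document}
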